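\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\Form}{Form}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\lgc}[1]{\mathit{#1}}
\newcommand{\rl}[3]{\dfrac{#2}{#3}\;{\scriptstyle\textup{#1}}}

\title{Cardinal Bounds and Cut-Free Calculi\\ for Profinite Modal Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Berardinis and Ghilardi presented profinite $L$-algebras as Lindenbaum
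algebras of an infinitary sequent calculus. They proved completeness when the
bound $\kappa$ on the arity of the connectives exceeds a threefold exponential
of the size of the finitary language, and they asked for a cut-free
reformulation. We show that their calculus is complete for every uncountable
regular $\kappa$, and that its Lindenbaum algebras over a set $G$ are all
profinite exactly when every subset of $2^G$ is $\kappa$-Borel. We then prove
that, for $K$, $K4$, $S4$, $\lgc{GL}$ and $\lgc{Grz}$, no well-founded calculus
of \emph{local} rules derives exactly the valid sequents, locality being a weak
form of the subformula property. We also characterize the logics having a
complete calculus of sound local rules. Labels remove the obstruction: we give
a complete cut-free labelled calculus for every $L$ and every $\kappa$.
\end{abstract}

\section{Introduction}

A normal modal logic $L$ determines a variety of modal algebras, and the
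Pro-completion of the finite members of this variety is the category of
\emph{profinite $L$-algebras}. This category is dual to that of the locally
finite Kripke frames for $L$, and it is monadic over sets \cite{DG1}.

In \cite{DG2}, De Berardinis and Ghilardi gave a syntactic counterpart of
monadicity by adding modal rules to the Maehara--Takeuti infinitary sequent
calculus \cite{Tak}. Their calculus depends on a set $G$ of variables and on a
regular cardinal $\kappa$ bounding the size of conjunctions and disjunctions.
Their main result \cite[Section 4]{DG2} says that, if
\[
\kappa>2^{2^{2^{\lambda}}},\qquad\text{where }\lambda=|G|+\aleph_0,
\]
then the Lindenbaum algebras are profinite and the calculus is complete for
profinite $L$-algebras. The calculus has since been used in the study of
regularity and exactness above $S4$ \cite{DB}. The first problem listed in
\cite{DG2} is to find a cut-free reformulation of it, at least for logics such
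as $K$, $K4$ and $S4$. In this paper we determine how large $\kappa$ has to be,
and we address that problem.

After recalling the framework in Sections~\ref{sec:pre} and~\ref{sec:calc}, we
prove in Section~\ref{sec:sem} that completeness holds \emph{for every
uncountable regular $\kappa$}, whatever the size of $G$
(Theorem~\ref{thm:compl}). It fails for $\kappa=\omega$. Profiniteness is a
separate matter: for consistent $L$, the Lindenbaum algebras are all profinite
\emph{if and only if every subset of $2^G$ is $\kappa$-Borel}
(Theorem~\ref{thm:borel}). So any uncountable $\kappa>2^{|G|}$ is large enough,
and under GCH this bound is exact.

Section~\ref{sec:cut} concerns cut-free calculi. We call a rule \emph{local}
when all its schematic letters can be found in its conclusion under a bounded
number of Boolean connectives. This covers the usual cut-free modal rules and
the local finiteness rule of \cite{DG2}. We show that \emph{no calculus of
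local rules derives exactly the valid sequents} for $K$, $K4$, $S4$, $S5$,
$\lgc{GL}$ or $\lgc{Grz}$ (Theorem~\ref{thm:nogo}). For arbitrary $L$, a
complete calculus of sound local rules exists if and only if $L$ has no
infinite \emph{tower} of finite rooted frames (Theorem~\ref{thm:tower}). Above
$S4$, this happens only for tabular logics. Once labels are allowed, there is a
well-founded cut-free calculus with the subformula property \emph{for every
logic, every theory and every $\kappa$} (Theorem~\ref{thm:lab}).

The closest earlier work concerns countable connectives and frames that need
not be locally finite. There Minari \cite{Min} showed that the natural calculus
with countable sequents does not admit cut elimination, while Tanaka \cite{Tan}
and Tesi \cite{Tes} obtained cut-free calculi with tree sequents and with
labels. Mojtahedi, Pakhomov and Sold\`a \cite{MPS} recently gave nested calculi
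for infinitary $K$ and $K4$, and a non-well-founded one for infinitary
$\lgc{GL}$. Minari's theorem is about one calculus, whereas our negative
results apply to a whole format, which includes nested rules of finite depth.
Our labelled calculus combines known devices with an $\omega$-rule on the
number of labels: the simultaneous rules of \cite{Tak}, Negri's frame rules
\cite{Neg}, and the reuse of old names in Boolos' trees for finite
satisfiability \cite{Boo}. For earlier canonical model arguments in infinitary
modal logic, see \cite{Seg}.

Some remaining questions are collected in Section~\ref{sec:concl}.

\section{Profinite Modal Algebras}\label{sec:pre}

We work in ZFC. Throughout, $L$ is a normal modal logic; the finite model
property, assumed in \cite{DG2}, will not be needed. We refer to \cite{BRV,CZ}
for basic modal logic. As in \cite{DG2}, the suffix $\lgc{Lin}$ indicates local
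linearity: any two distinct successors of a point are comparable.

Given a Kripke frame $(W,\prec)$ and $w\in W$, let $w^*$ be the set of points
reachable from $w$ in zero or more steps. The point $w$ is a \emph{root} if
$w^*=W$. The frame is \emph{locally finite} if every $w^*$ is finite. An
\emph{$L$-frame} is a frame validating $L$. The $L$-frames are closed under
generated subframes, p-morphic images and disjoint unions. By Makinson's theorem
\cite{Mak}, every consistent $L$ has a one-point frame.

The only fact we need about profinite algebras is the following
\cite{DG1}, \cite[Section 2]{DG2}: \emph{up to isomorphism, the profinite
$L$-algebras are the powerset algebras $\cP(W)$ of the locally finite
$L$-frames $W$.}

We shall also use limits of sequences of frames. These are in general not
locally finite.

\begin{lem}\label{lem:limit}
Let $f_n\colon F_{n+1}\to F_n$, for $n\in\omega$, be surjective p-morphisms.
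Let $F_\infty$ be the set of sequences $(x_n)_n$ with $f_n(x_{n+1})=x_n$, with
the relation defined coordinatewise. Then each projection $F_\infty\to F_n$ is
a surjective p-morphism.
\end{lem}
\begin{proof}
The projections are clearly surjective and preserve $\prec$. Let
$x\in F_\infty$ and $x_n\prec y_n$. For $m<n$, let $y_m$ be the image of $y_n$
in $F_m$. For $m\geq n$, since $f_m$ is a p-morphism, we can choose recursively
$y_{m+1}$ with $x_{m+1}\prec y_{m+1}$ and $f_m(y_{m+1})=y_m$. Then $x\prec y$.
\end{proof}

\section{Infinitary Proof Theory}\label{sec:calc}

This section recalls the calculus of \cite{DG2} and its semantics.

\subsection{Formulae}

Let $G$ be a set and $\kappa$ an infinite regular cardinal. The set
$\Form_\kappa(G)$ is generated from $G$ by $\neg$, by $\Box$, and by
$\bigwedge$ and $\bigvee$ applied to sets of fewer than $\kappa$ formulas. The
connectives $\wedge,\vee,\to,\leftrightarrow,\Diamond$ are the usual
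abbreviations. The members of $\Form_\omega(G)$ are the \emph{finitary}
formulas. A \emph{sequent} $\Gamma\Rightarrow\Delta$ is a pair of sets of
formulas, of any size.

A \emph{model} is a frame with a valuation, and an \emph{$L$-model} is a model
on an $L$-frame. A sequent \emph{fails} at a point if all of $\Gamma$ is true
and all of $\Delta$ is false there. It \emph{holds} in a model if it fails
nowhere. For a set $H$ of variables, an \emph{$H$-morphism} is a p-morphism
between models that preserves and reflects the variables in $H$. We use two
standard facts.

\begin{enumerate}
\item[(F1)] An $H$-morphism preserves and reflects the truth of all formulas
over $H$, finitary or not. More generally, bisimilar points satisfy the same
formulas.
\item[(F2)] (Hennessy--Milner, see \cite[Theorem 2.24]{BRV}.) Between models in
which every point has finitely many successors, satisfying the same finitary
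formulas is a bisimulation. In particular, a finite model over $H$ has a
surjective $H$-morphism onto a \emph{reduced} model, that is, one whose points
are distinguished by finitary formulas.
\end{enumerate}

\subsection{Rules and proofs}

Let $\cT=(G,\kappa,L,T)$, where $T\subseteq\Form_\kappa(G)$. A \emph{logical
axiom} is a substitution instance in $\Form_\kappa(G)$ of a member of $L$.
Below, $S$ and $S_n$ are sets of formulas, $\sS$ is a set of such sets, and
$\Ch(\sS)$ is the set of choice functions on $\sS$. All displayed expressions
must be formulas of $\Form_\kappa(G)$.
\begin{gather*}
\rl{Ax}{}{\varphi\Rightarrow\varphi}\qquad
\rl{W}{\Gamma\Rightarrow\Delta}{\Gamma,\Gamma'\Rightarrow\Delta,\Delta'}\qquad
\rl{Cut}{(\Gamma\Rightarrow\Delta,\varphi)_{\varphi\in S}\quad
 S,\Gamma'\Rightarrow\Delta'}{\Gamma,\Gamma'\Rightarrow\Delta,\Delta'}\\[1ex]
\rl{L$\neg$}{\Gamma\Rightarrow\Delta,S}{\neg S,\Gamma\Rightarrow\Delta}\qquad
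\rl{R$\neg$}{S,\Gamma\Rightarrow\Delta}{\Gamma\Rightarrow\Delta,\neg S}\qquad
\rl{Nec}{S\Rightarrow\varphi}{\Box S\Rightarrow\Box\varphi}\\[1ex]
\rl{L$\bigwedge$}{\bigcup\sS,\Gamma\Rightarrow\Delta}
 {\{\bigwedge S\}_{S\in\sS},\Gamma\Rightarrow\Delta}\qquad
\rl{R$\bigwedge$}{(\Gamma\Rightarrow\Delta,\{c(S)\}_{S\in\sS})_{c\in\Ch(\sS)}}
 {\Gamma\Rightarrow\Delta,\{\bigwedge S\}_{S\in\sS}}\\[1ex]
\rl{L$\bigvee$}{(\{c(S)\}_{S\in\sS},\Gamma\Rightarrow\Delta)_{c\in\Ch(\sS)}}
 {\{\bigvee S\}_{S\in\sS},\Gamma\Rightarrow\Delta}\qquad
\rl{R$\bigvee$}{\Gamma\Rightarrow\Delta,\bigcup\sS}
 {\Gamma\Rightarrow\Delta,\{\bigvee S\}_{S\in\sS}}\\[1ex]
\rl{lf}{(\{\Box^n\bigvee I\}_{n\in\omega},\Gamma\Rightarrow\Delta)
 _{I\subseteq\bigcup_n S_n\text{ finite}}}
 {\{\Box^n\bigvee S_n\}_{n\in\omega},\Gamma\Rightarrow\Delta}\qquad
\rl{T,L}{S,\Gamma\Rightarrow\Delta}{\Gamma\Rightarrow\Delta}
\end{gather*}
In the rule T,L the set $S$ consists of members of $T$ and logical axioms.
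Proofs are well-founded trees, and $\cT\vdash\Sigma$ means that the sequent
$\Sigma$ has a proof. The \emph{Lindenbaum algebra} $\LT_L(G,\kappa,T)$ is
$\Form_\kappa(G)$ modulo provable equivalence.

We write $\cT\vDash\Sigma$ if $\Sigma$ holds in every locally finite $L$-model
in which $T$ is true everywhere. By Section~\ref{sec:pre}, this is the
consequence relation of profinite $L$-algebras. By passing to generated
submodels, it suffices to test it on finite models. The calculus is sound for
every $\kappa$ \cite[Section 4]{DG2}.

\section{Algebraic Semantics}\label{sec:sem}

The argument of \cite{DG2} first makes the Lindenbaum algebra complete as a
lattice, and this is where a large $\kappa$ is used. We start instead from the
points of the dual frame.

\subsection{Completeness}

Fix $\cT$, and write $A^c$ for $\Form_\kappa(G)\setminus A$. Put
\[
W_\cT=\{A\subseteq\Form_\kappa(G)\mid \cT\nvdash A\Rightarrow A^c\}.
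\]
Let $A\prec B$ mean that $\Box\varphi\in A$ always implies $\varphi\in B$, and
let a variable $p$ be true at $A$ when $p\in A$.

\begin{lem}\label{lem:can}
A formula is true at $A\in W_\cT$ if and only if it belongs to $A$. A sequent
is provable if and only if it holds in $W_\cT$.
\end{lem}
\begin{proof}
We first establish two claims.
\begin{enumerate}
\item[(a)] If $\Gamma\Rightarrow\Delta$ is provable and
$\Gamma\subseteq A\in W_\cT$, then $\Delta$ meets $A$.
\item[(b)] If $\Gamma\Rightarrow\Delta$ is unprovable, then
$\Gamma\subseteq A$ and $\Delta\subseteq A^c$ for some $A\in W_\cT$.
\end{enumerate}
Claim (a) follows from W. For (b), the rule T,L shows that the sequent stays
unprovable when all the formulas $\varphi\vee\neg\varphi$ are added on the left.
Apply L$\bigvee$ to all of these at once. Some premise is unprovable, and it has
the form $A,\neg(A^c),\Gamma\Rightarrow\Delta$, where $A$ is the set of those
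$\varphi$ for which the choice function selects $\varphi$ from
$\{\varphi,\neg\varphi\}$. By L$\neg$, the sequent
$A,\Gamma\Rightarrow\Delta,A^c$ is unprovable. By Ax and W its two sides are
disjoint, so it is $A\Rightarrow A^c$. This proves (b).

We now prove the first assertion by induction on the formula. The Boolean cases
follow by applying (a) to the provable sequents
\begin{gather*}
\varphi,\neg\varphi\Rightarrow\emptyset,\qquad
\emptyset\Rightarrow\varphi,\neg\varphi,\qquad
S\Rightarrow\textstyle\bigwedge S,\qquad \bigvee S\Rightarrow S,\\
\textstyle\bigwedge S\Rightarrow\psi,\qquad \psi\Rightarrow\bigvee S
\qquad(\psi\in S).
\end{gather*}
If $\Box\varphi\in A$, then $\varphi$ belongs to every successor of $A$. If
$\Box\varphi\notin A$, then $\{\psi\mid\Box\psi\in A\}\Rightarrow\varphi$ is
unprovable, by Nec and (a). So (b) gives a successor of $A$ not containing
$\varphi$. The second assertion is now a restatement of (a) and (b).
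\end{proof}

\begin{lem}\label{lem:lf}
If $\kappa$ is uncountable, then $W_\cT$ is a locally finite $L$-frame.
\end{lem}
\begin{proof}
Let $A\in W_\cT$. The subsets of $A^*$ defined by formulas form a Boolean
algebra, which separates points by Lemma~\ref{lem:can}.

Suppose that $A^*$ is infinite. Then this algebra is infinite, so there are
formulas $\varphi_0,\varphi_1,\dots$ defining pairwise disjoint nonempty subsets
of $A^*$. As $\kappa>\omega$, we can form
\[
S=\{\varphi_k\mid k\in\omega\}\cup
\{\neg\textstyle\bigvee\{\varphi_k\mid k\in\omega\}\}.
\]
The formula $\bigvee S$ is true everywhere, so $\Box^n\bigvee S\in A$ for all
$n$. Hence $A\Rightarrow A^c$ is the conclusion of an instance of lf with
$S_n=S$, $\Gamma=A$ and $\Delta=A^c$. Some premise of this instance is
unprovable. By Ax and W, there is thus a finite $I\subseteq S$ with
$\Box^n\bigvee I\in A$ for all $n$, so that $\bigvee I$ is true throughout $A^*$.
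But if $\varphi_k\notin I$, a point of $A^*$ satisfying $\varphi_k$ satisfies no
member of $I$. This is a contradiction.

So $A^*$ is finite, and therefore all its subsets are defined by formulas. The
logical axioms are provable, hence true everywhere. It follows that the frame
$A^*$ validates $L$.
\end{proof}

\begin{thm}[Completeness]\label{thm:compl}
Let $\cT=(G,\kappa,L,T)$, where $\kappa$ is any uncountable regular cardinal.
For every sequent $\Sigma$, we have $\cT\vdash\Sigma$ if and only if
$\cT\vDash\Sigma$.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:can} and~\ref{lem:lf}, $W_\cT$ is a locally finite $L$-model
in which $T$ is true everywhere and every unprovable sequent fails somewhere.
The other direction is soundness.
\end{proof}

The hypothesis on $\kappa$ cannot be dropped.

\begin{example}
Let $\kappa=\omega$ and $T=\emptyset$, and let $G$ contain distinct variables
$p_0,p_1,\dots$. Suppose that $(\omega+1,>)$ or $(\omega+1,\geq)$ is an
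$L$-frame, as is the case for every $L$ contained in $\lgc{GL.Lin}$ or in
$\lgc{Grz.Lin}$. The sequent
\[
\{\Diamond(p_n\wedge\neg p_0\wedge\dots\wedge\neg p_{n-1})\mid n\in\omega\}
\Rightarrow\emptyset
\]
holds in all finite models. It fails at the point $\omega$ of the above frame
when $p_n$ is true exactly at $n$. Yet every rule preserves the property of
holding in this model. Only lf needs checking: $I=S_0\cup S_1$ is now finite,
and by transitivity a point satisfying $\bigvee S_0$ and $\Box\bigvee S_1$
satisfies every $\Box^n\bigvee I$. So the sequent is unprovable.
\end{example}

\subsection{Lindenbaum algebras}

By Lemma~\ref{lem:can}, $\LT_L(G,\kappa,T)$ is isomorphic to the algebra of the
definable subsets of $W_\cT$. We now determine when all subsets are definable.

\begin{defn}
The \emph{$\kappa$-Borel} subsets of $2^G$ are generated from the sets
$\{a\mid a(p)=1\}$, for $p\in G$, by complements and by unions of fewer than
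$\kappa$ sets.
\end{defn}

Since $\kappa$ is regular, each $\kappa$-Borel set depends on fewer than
$\kappa$ coordinates.

\begin{thm}\label{thm:borel}
Let $L$ be consistent and let $\kappa$ be uncountable and regular. The following
are equivalent:
\begin{enumerate}
\item[\rm(i)] $\LT_L(G,\kappa,T)$ is a profinite $L$-algebra for every $T$;
\item[\rm(ii)] $\LT_L(G,\kappa,\emptyset)$ is complete as a lattice;
\item[\rm(iii)] every subset of $2^G$ is $\kappa$-Borel.
\end{enumerate}
When they hold, $\LT_L(G,\kappa,T)\cong\cP(W_\cT)$.
\end{thm}
\begin{proof}
Clearly (i) implies (ii).

Assume (ii), and let $\mathcal B$ be the algebra of $\kappa$-Borel sets. Make
$2^G$ into an $L$-model by viewing it as a disjoint union of copies of a
one-point $L$-frame, with $p$ true at $a$ when $a(p)=1$. Here $\Box$ acts as the
identity or as a constant, so the definable sets are exactly the members of
$\mathcal B$. By soundness we get an order-preserving map
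$h\colon\LT_L(G,\kappa,\emptyset)\to\mathcal B$. Each $B\in\mathcal B$ is
defined by some $\Box$-free formula $\varphi_B$. If $B\subseteq B'$, then
$\varphi_B\Rightarrow\varphi_{B'}$ holds in all models, so it is provable by
Theorem~\ref{thm:compl}. Thus $B\mapsto[\varphi_B]$ is an order-preserving
section of $h$. Being a retract of a complete lattice, $\mathcal B$ is complete.

We claim that $|G|<\kappa$. Otherwise, take distinct variables $p_\xi$ for
$\xi<\kappa$, and consider the pairwise disjoint $\kappa$-Borel sets
\[
B_\xi=\{a\mid a(p_\xi)=1\text{ and }a(p_\eta)=0\text{ for all }\eta<\xi\}.
\]
Let $U$ be the supremum in $\mathcal B$ of the $B_\xi$ with $\xi$ even. Choose
an even $\xi$ such that $U$ depends neither on $p_\xi$ nor on $p_{\xi+1}$. The
characteristic function of $\{p_\xi\}$ lies in $B_\xi\subseteq U$, so that of
$\{p_{\xi+1}\}$ lies in $U\cap B_{\xi+1}$. Then $U\setminus B_{\xi+1}$ is a
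strictly smaller upper bound, which is absurd.

It follows that $\mathcal B$ contains all singletons. For $X\subseteq2^G$, the
supremum in $\mathcal B$ of the singletons contained in $X$ must be $X$, since
any further point could be removed from it. This gives (iii).

Assume (iii). By Lemma~\ref{lem:lf}, it suffices to show that every
$X\subseteq W_\cT$ is definable. The map
\[
e\colon W_\cT\longrightarrow2^{\Form_\omega(G)},\qquad
A\longmapsto A\cap\Form_\omega(G)
\]
is injective, by (F2), (F1) and Lemma~\ref{lem:can}. Preimages under $e$ of
$\kappa$-Borel sets are definable, so it is enough to see that $e[X]$ is
$\kappa$-Borel. If $G$ is infinite, this follows from (iii), because
$|\Form_\omega(G)|=|G|$. If $G$ is finite, there are only countably many finite
models up to isomorphism. Then $e[X]$ is a countable subset of a countable power
of $2$, hence $\kappa$-Borel.
\end{proof}

\begin{cor}\label{cor:bound}
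Let $L$ and $\kappa$ be as in Theorem~\ref{thm:borel}.
\begin{enumerate}
\item[\rm(i)] If $\kappa>2^{|G|}$, then every $\LT_L(G,\kappa,T)$ is profinite.
\item[\rm(ii)] If $G$ is infinite and $\LT_L(G,\kappa,\emptyset)$ is profinite,
then $\kappa>|G|$ and $\kappa^{<\kappa}\geq2^{2^{|G|}}$.
\end{enumerate}
Under GCH, therefore, the conditions of Theorem~\ref{thm:borel} are equivalent
to $\kappa>2^{|G|}$.
\end{cor}
\begin{proof}
In (i), every subset of $2^G$ is a union of fewer than $\kappa$ singletons, and
singletons are $\kappa$-Borel. In (ii), singletons are $\kappa$-Borel and depend
on all coordinates, so $|G|<\kappa$. There are then at most $\kappa^{<\kappa}$
sets that are $\kappa$-Borel. Finally, GCH gives $\kappa^{<\kappa}=\kappa$.
\end{proof}

\begin{rem}
Without GCH, the exact bound is not decided by ZFC. Let $G$ be countably
infinite and $\kappa=\omega_2$, and assume $2^{\aleph_0}>\aleph_1$. Under
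Martin's Axiom we have $\kappa^{<\kappa}=2^{\aleph_0}$, so
$\LT_L(G,\kappa,\emptyset)$ is not profinite. On the other hand, Stepr\=ans
\cite{Ste} proved it consistent with $2^{\aleph_0}>\aleph_1$ that every set of
reals is generated from the closed sets by complements and unions of size
$\aleph_1$. In his model all the algebras $\LT_L(G,\kappa,T)$ are profinite.
\end{rem}

\section{Cut-Free Calculi versus Frame Properties}\label{sec:cut}

The proof of Theorem~\ref{thm:compl} never uses Cut. This has no proof-theoretic
value, because the rule T,L introduces arbitrary formulas
$\varphi\vee\neg\varphi$, which do the same work. A meaningful cut-free
reformulation must restrict what can appear in the premises of a rule.

In this section $\kappa$ is any infinite regular cardinal. In
Sections~\ref{sec:local} and~\ref{sec:tower}, $G$ is infinite, $T$ is empty, and
\emph{valid} means holding in all finite $L$-models.

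\subsection{Local rules}\label{sec:local}

A \emph{schema} consists of a sequent $C$ (the conclusion) and a set of sequents
(the premises), written with $\kappa$-ary formulas over some set of
\emph{letters}. Its \emph{instances} are obtained by applying a substitution
$\sigma$ of formulas of $\Form_\kappa(G)$ for the letters. A \emph{calculus} is
any class of schemata, and its derivations are well-founded trees of instances.

For a sequent $\Sigma$ and $d\in\omega$, let $\Sub_d(\Sigma)$ be the set of
formulas reached from a formula of $\Sigma$ by passing finitely many times to an
immediate subformula, crossing at most $d$ Boolean connectives. Any number of
boxes may be crossed. We use the same notation for a single formula.

\begin{defn}
A schema with conclusion $C$ is \emph{local} if, for some $d\in\omega$, all the
letters occurring in the schema belong to $\Sub_d(C)$. It is \emph{sound} if $C$
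holds in every finite $L$-model over the letters in which all the premises hold.
\end{defn}

Locality is a weak requirement. The bound $d$ may vary with the schema, and the
premises may be infinitely many and contain arbitrarily complex formulas in the
letters. All the rules of Section~\ref{sec:calc} other than Cut and T,L are
given by local schemata. So are the axioms $\emptyset\Rightarrow\chi$ for
$\chi\in L$, and the customary sequent rules for $K4$, $S4$, $\lgc{GL}$ and
$\lgc{Grz}$ with infinite contexts. The logical rules of a nested calculus, read
through the formula interpretation of nested sequents of finite depth, are local
too.

The idea behind our negative results is that a local rule sees only a bounded
part of its conclusion. We shall build infinite models in which every such part
behaves as it would in a finite model. To make this precise, suppose we are
given
\begin{itemize}
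\item sets of variables $G_0\subseteq G_1\subseteq\dots\subseteq G$, and
\item classes of models $\cK_0\subseteq\cK_1\subseteq\cdots$, such that every
model in $\cK_N$ has a surjective $G_N$-morphism onto a finite $L$-model.
\end{itemize}
A formula is \emph{$N$-tame} if there is a formula over $G_N$ that has the same
truth set in every model of $\cK_N$. A sequent $\Sigma$ is \emph{tame} if, for
each $d$ and all sufficiently large $N$, every member of $\Sub_d(\Sigma)$ is
$N$-tame.

\begin{lem}\label{lem:tame}
Consider a calculus of local schemata, and assume one of the following:
\begin{enumerate}
\item[\rm(a)] all its schemata are sound;
\item[\rm(b)] it derives exactly the valid sequents, and for every $N$ every
finite $L$-model is the image of a model in $\cK_N$ under a $G_N$-morphism.
\end{enumerate}
Then every derivable tame sequent holds in all the models of $\bigcup_N\cK_N$.
\end{lem}
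\begin{proof}
We argue by induction on the derivation. Let its last step be the instance under
$\sigma$ of a schema with conclusion $C$, whose letters all lie in $\Sub_d(C)$.
Assume that $\sigma C$ is tame. For every letter $x$ and every $e\in\omega$,
\begin{equation}\label{eq:sub}
\Sub_e(\sigma x)\subseteq\Sub_{d+e}(\sigma C).
\end{equation}
In particular, for all sufficiently large $N$ there is a substitution $\tau_N$
of formulas over $G_N$ for the letters such that $\sigma x$ and $\tau_Nx$ have
the same truth set in every model of $\cK_N$. The same is then true of
$\sigma\theta$ and $\tau_N\theta$, for every formula $\theta$ in the letters.

Let $P$ be a premise of the schema. A member of $\Sub_e(\sigma P)$ either has
the form $\sigma\theta$, or lies in $\Sub_e(\sigma x)$ for a letter $x$. By the
previous paragraph and \eqref{eq:sub}, all these members are $N$-tame once $N$
is large enough. So $\sigma P$ is tame. By the induction hypothesis it holds in
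all the models of $\bigcup_N\cK_N$.

Let $M$ be one of these models. Choose $N$ so large that $M\in\cK_N$ and
$\tau_N$ exists, and take a surjective $G_N$-morphism from $M$ onto a finite
$L$-model $M'$. Every $\tau_NP$ holds in all the models of $\cK_N$. We claim
that $\tau_NC$ holds in $M'$.

In case (a), every $\tau_NP$ holds in $M'$ by (F1). The claim follows from
soundness, applied to the valuation that gives $x$ the truth set of $\tau_Nx$.
In case (b), every $\tau_NP$ holds in all finite $L$-models by (F1), so it is
derivable. Applying the same schema, $\tau_NC$ is derivable, hence valid.

By the claim and (F1), $\tau_NC$ holds in $M$. So $\sigma C$ holds in $M$.
\end{proof}

For a nonempty finite set $Q$ of variables, define the finitary formula
\[
\delta_Q=\bigwedge_{q\in Q}\ \bigvee_{k\leq|Q|}\Diamond^k
\Bigl(q\wedge\bigwedge_{q'\in Q\setminus\{q\}}\neg q'\Bigr).
\]
If $\delta_Q$ is true at $w$, then $|w^*|\geq|Q|$. We write $\neg^j$ for a
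string of $j$ negations.

\begin{thm}\label{thm:nogo}
Let $L$ be one of $K$, $K4$, $S4$, $S4.\lgc{Lin}$, $S5$, $\lgc{GL}$,
$\lgc{Grz}$, $\lgc{Grz.Lin}$. No calculus of local schemata derives exactly the
valid sequents.
\end{thm}
\begin{proof}
These logics have the following property.
\begin{quote}
$(*)$ For every finite $L$-frame $F$ and every $n\geq1$, there are a finite
$L$-frame $F'$, a surjective p-morphism $F'\to F$ and $n$ disjoint subsets of
$F'$ such that every point whose image has at least two successors has a
successor in each of these subsets.
\end{quote}
For the first five logics, take $F'=F\times\{1,\dots,n\}$, with
$(w,i)\prec(w',j)$ if and only if $w\prec w'$, and use the subsets
$F\times\{i\}$. For the last three, replace each maximal point of $F$ by $n$
copies, and let the $i$-th subset consist of the $i$-th copies. The copies are
arranged in an irreflexive antichain for $\lgc{GL}$, and in a reflexive chain
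for $\lgc{Grz}$ and $\lgc{Grz.Lin}$. This works because a point with two
successors is not maximal and sees a maximal point.

Choose a variable $p$ and pairwise disjoint sets of variables $Q_n$, for
$n\geq1$, with $|Q_n|=n$ and $p\notin Q_n$. Put
\[
G_N=\{p\}\cup Q_1\cup\dots\cup Q_N,\qquad
\gamma=\Diamond p\wedge\Diamond\neg p,\qquad
\chi_n=\gamma\wedge\delta_{Q_n}.
\]
Let $\cK_N$ consist of the models in which $\chi_n\leftrightarrow\gamma$ is true
everywhere for all $n>N$, and which have, for every $m$, a surjective
$G_m$-morphism onto a finite $L$-model.

We check the covering condition in Lemma~\ref{lem:tame}(b). Start from a finite
$L$-model $M_N$. For $n>N$, obtain $M_n$ from $M_{n-1}$ by $(*)$, pulling back
the variables of $G_{n-1}$ and interpreting those of $Q_n$ as the $n$ disjoint
subsets. If $\gamma$ is true at a point of $M_n$, then it is true at the image
of that point, which therefore has two successors. Hence
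$\chi_n\leftrightarrow\gamma$ is true throughout $M_n$. On the limit frame of
Lemma~\ref{lem:limit}, interpret the variables of $G_n$ by pulling back from
$M_n$, and all other variables arbitrarily. By (F1), the resulting model lies in
$\cK_N$, and its projection onto $M_N$ is a $G_N$-morphism.

Now consider
\[
\Sigma=\bigl(\{\neg^{2n}\chi_n\mid n\geq1\}\Rightarrow\emptyset\bigr).
\]
It is valid, because $w^*$ is infinite at any point $w$ where it fails. It is
also tame. Indeed, a member of $\Sub_d(\Sigma)$ is either a subformula of some
$\chi_n$ with $2n\leq d$, or has the form $\neg^j\chi_n$. For $N\geq d$ it is
thus either a formula over $G_N$, or equivalent to some $\neg^j\gamma$ in all
the models of $\cK_N$.

Finally, $\gamma$ is true at some point of some finite $L$-model, hence at some
point of a model in $\cK_0$. There $\Sigma$ fails. By Lemma~\ref{lem:tame}, a
calculus of local schemata deriving exactly the valid sequents would not derive
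$\Sigma$, which is a contradiction.
\end{proof}

\begin{rem}\label{rem:block}
One might hope to escape by allowing rules that remove unboundedly many Boolean
connectives in one step. For the logics of Theorem~\ref{thm:nogo} other than
$\lgc{GL}$, this does not help. Redefine $\Sub_d$ by counting the maximal
\emph{runs of consecutive boxes} that are crossed. Every local schema remains
local. So does every schema whose conclusion has finite modal depth and contains
all the letters. The proof of Lemma~\ref{lem:tame} is unchanged.

In the proof of Theorem~\ref{thm:nogo}, use the valid sequent
$\{\Diamond^n\chi_n\mid n\geq1\}\Rightarrow\emptyset$. A member of its $\Sub_d$
is a subformula of some $\chi_n$ with $n\leq d$, or is some $\chi_n$ prefixed by
negations and boxes, so the sequent is tame. It fails in a model of $\cK_0$,
since $\gamma$ can be made true at a reflexive point of a finite $L$-model.
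\end{rem}

\subsection{Towers}\label{sec:tower}

For sound rules, the obstruction can be identified exactly.

\begin{defn}
A \emph{tower} for $L$ is a sequence of surjective, non-injective p-morphisms
$f_n\colon F_{n+1}\to F_n$, for $n\in\omega$, between finite rooted $L$-frames,
such that $w$ is a root whenever $f_n(w)$ is a root.
\end{defn}

Surjective p-morphisms send roots to roots. So, in a tower, $w$ is a root if and
only if $f_n(w)$ is one.

\begin{thm}\label{thm:tower}
There is a calculus of sound local schemata deriving all the valid sequents if
and only if $L$ has no tower.
\end{thm}
\begin{proof}
Suppose first that $L$ has a tower. Choose pairwise disjoint sets of variables
$Q_n=\{q_{n,w}\mid w\in F_n\}$. On the limit frame of Lemma~\ref{lem:limit}, let
$q_{n,w}$ be true at the sequences whose $n$-th coordinate is $w$. Call this
model $M$, and put $\cK_N=\{M\}$ and $G_N=Q_0\cup\dots\cup Q_N$. The projection
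onto $F_N$ is a $G_N$-morphism, for the evident valuation on $F_N$.

By (F1), $\delta_{Q_n}$ is true at a sequence exactly when its $n$-th coordinate
is a root, that is, exactly when its $0$-th coordinate is a root. So all the
$\delta_{Q_n}$ have the same nonempty truth set in $M$. As in the previous
proof, $\{\neg^{2n}\delta_{Q_n}\mid n\in\omega\}\Rightarrow\emptyset$ is tame
and fails somewhere in $M$. It is valid, since the cardinalities $|F_n|$ are
unbounded. By Lemma~\ref{lem:tame}(a), no calculus of sound local schemata
derives it.

Conversely, suppose that $L$ has no tower. Take the calculus of \emph{all} sound
local schemata, and let $\Sigma$ be underivable in it. We construct a finite
countermodel.

Introduce a letter $x_\psi$ for each subformula $\psi$ of $\Sigma$, and put
$\sigma x_\psi=\psi$. If $\psi$ is a variable, let $u_\psi=x_\psi$. Otherwise,
let $u_\psi$ be obtained from $\psi$ by replacing its immediate subformulas by
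their letters. In both cases $\sigma u_\psi=\psi$. We define sequents $C_k$,
with sets of letters $V_k$, such that $V_k\subseteq\Sub_3(C_k)$ and
$\sigma C_k$ is underivable. The sequent $C_0$ is obtained from $\Sigma$ by
replacing each of its formulas by its letter.

Given $C_k$, consider the pairs $(M,r)$ such that $M$ is a finite reduced
$L$-model over $V_k$, the sequent $C_k$ fails at $r$, and it fails only at roots
of $M$. Let $\Th(M,r)$ be the set of finitary formulas over $V_k$ true at $r$.
Form the schema with conclusion $C_k$ and with one premise for each pair,
obtained by adding $\Th(M,r)$ to the left side of $C_k$.

This schema is local. To see that it is sound, suppose that $C_k$ fails
somewhere in a finite $L$-model, and choose such a point $w$ with $|w^*|$
minimal. Inside $w^*$, the sequent $C_k$ then fails only at roots. Let $M$ be
the reduced image of $w^*$, and let $r$ be the image of $w$. Then $(M,r)$ is one
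of our pairs, and its premise fails at $w$.

Hence there is a pair $(M_k,r_k)$ whose premise has an underivable instance
under $\sigma$. Let $C_{k+1}$ be this premise, with the further formulas
\[
E_k=\{\Box^m(x_\psi\leftrightarrow u_\psi)\mid x_\psi\in V_k,\ m\in\omega\}
\]
added on the left. Adding them does not change the instance under $\sigma$,
because $\Th(M_k,r_k)$ already contains $\Box^m(x_\psi\leftrightarrow x_\psi)$.
Every letter of $C_{k+1}$ occurs in $E_k$ under at most three Boolean
connectives. This completes the recursion. Note that every letter $x_\psi$
belongs to $V_k$ for all large $k$.

The points $r_{k+1}$ and $r_k$ satisfy the same finitary formulas over $V_k$.
By (F2), agreement on these formulas is a bisimulation between $M_{k+1}$ and
$M_k$. It is total because $r_{k+1}$ is a root, functional because $M_k$ is
reduced, and onto because $r_k$ is a root. So it is a surjective $V_k$-morphism
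$f_k\colon M_{k+1}\to M_k$ with $f_k(r_{k+1})=r_k$.

The formulas of $E_k$ are true at $r_{k+1}$, hence throughout $M_{k+1}$. By
(F1), $C_{k+1}$ therefore fails at every preimage of $r_k$, so all these
preimages are roots. If $f_k(w)$ is a root, then $w^*$ contains a preimage of
$r_k$, and $w$ is a root as well.

If infinitely many $f_k$ were non-injective, composing consecutive maps would
give a tower. So the $f_k$ are eventually isomorphisms. Identifying frames along
them, we obtain one finite $L$-model over all the letters, in which every
$x_\psi\leftrightarrow u_\psi$ is true everywhere and $C_0$ fails at some point.
Give each variable $p$ of $\Sigma$ the truth set of $x_p$. By induction, every
subformula $\psi$ of $\Sigma$ has the truth set of $x_\psi$. Thus $\Sigma$ is
not valid.
\end{proof}

The calculus in the second half of this proof serves only to show that the
criterion is exact. It is not meant for proof search.

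\begin{cor}
A normal extension of $S4$ has a complete calculus of sound local schemata if
and only if it is tabular.
\end{cor}
\begin{proof}
A tabular logic has only finitely many finite rooted frames up to isomorphism,
so it has no tower. By the classification of pretabular logics \cite{Maks,EM}
(see \cite[Chapter 12]{CZ}), a non-tabular extension of $S4$ has among its
frames all the members of one of the following families of preorders, for
$n\geq2$:
\begin{itemize}
\item the chain with $n$ points;
\item a root below an antichain of $n$ points;
\item a root below an antichain of $n$ points, with a greatest point added;
\item the cluster with $n$ points;
\item the cluster with $n$ points, with a greatest point added.
\end{itemize}
Each family forms a tower, by identifying two of the $n$ points. For chains one
identifies the last two.
\end{proof}

\begin{example}
Tabularity is not necessary in general. The finite rooted frames of
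$\lgc{GL.Lin}$ are the strict chains, and p-morphisms between them are
injective. So $\lgc{GL.Lin}$ has no tower, and it has a complete calculus of
sound local schemata.
\end{example}

\subsection{A cut-free labelled calculus}\label{sec:lab}

The preceding proofs exploit the fact that a local rule cannot fix a bound on
the size of a countermodel that stays in force as deeper subformulas are
uncovered. Labels can fix such a bound. From now on $\cT=(G,\kappa,L,T)$ is
arbitrary.

Let $n\geq1$, identified with the set $\{0,\dots,n-1\}$ of \emph{labels}. In an
\emph{$n$-sequent} $\Gamma\Rightarrow_n\Delta$, both sides are sets of labelled
formulas $x:\varphi$ with $x<n$, except that $\Gamma$ may also contain atoms
$x\prec y$ with $x,y<n$. We identify sets of atoms with relations on $n$. A
\emph{frame rule} has the form
\[
\dfrac{B_1,A,\Gamma\Rightarrow_n\Delta\quad\cdots\quad
B_k,A,\Gamma\Rightarrow_n\Delta}{A,\Gamma\Rightarrow_n\Delta}
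\]
where $k\geq0$ and $A,B_1,\dots,B_k$ are fixed sets of atoms. A relation $R$ on
$n$ \emph{obeys} the rule if $A\subseteq R$ implies $B_i\subseteq R$ for some
$i$. A family of frame rules \emph{presents} $L$ if, for every $n$, a relation
$R$ on $n$ obeys all the rules for $n$-sequents exactly when $(n,R)$ is an
$L$-frame.

Every logic has a presentation. For each $n$ and each $A$, take as the $B_i$ all
the relations containing $A$ that make $n$ an $L$-frame. The usual logics have
simpler presentations. No frame rule is needed for $K$, and the other logics
named in this paper are presented by the evident selections from the following
table.
\begin{center}
\begin{tabular}{l|l|l}
Condition & $A$ & $B_1;\dots;B_k$\\ \hline
reflexivity & $\emptyset$ & $x\prec x$\\
transitivity & $x\prec y,\ y\prec z$ & $x\prec z$\\
symmetry & $x\prec y$ & $y\prec x$\\
irreflexivity & $x\prec x$ & none\\
antisymmetry & $x\prec y,\ y\prec x\quad(x\neq y)$ & none\\
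local linearity & $x\prec y,\ x\prec z\quad(y\neq z)$ & $y\prec z;\ z\prec y$
\end{tabular}
\end{center}

\begin{defn}
Fix a presentation of $L$. The calculus $\cT^{\ell}$ has well-founded proofs and
the following rules.
\begin{enumerate}
\item The axioms $x:p,\Gamma\Rightarrow_n\Delta,x:p$, for $p\in G$.
\item The six simultaneous Boolean rules of Section~\ref{sec:calc}, for
$n$-sequents. Each principal formula has its own label, which its immediate
subformulas inherit. In L$\bigvee$ and R$\bigwedge$, one immediate subformula is
chosen for each labelled principal formula.
\item The modal rules
\begin{gather*}
\rl{L$\Box$}{\{y_i:\varphi_i\}_{i\in I},\Gamma\Rightarrow_n\Delta}
{\{x_i\prec y_i,\ x_i:\Box\varphi_i\}_{i\in I},\Gamma\Rightarrow_n\Delta}\\[1ex]
\rl{R$\Box$}{\bigl(\{x_i\prec c(i)\}_{i\in I},\Gamma\Rightarrow_n
\Delta,\{c(i):\varphi_i\}_{i\in I}\bigr)_{c\colon I\to n}}
{\Gamma\Rightarrow_n\Delta,\{x_i:\Box\varphi_i\}_{i\in I}}
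\end{gather*}
\item The chosen frame rules.
\item The theory rule, and one rule whose conclusion is an ordinary sequent:
\[
\rl{T}{\{x:\psi\mid x<n,\ \psi\in T\},\Gamma\Rightarrow_n\Delta}
{\Gamma\Rightarrow_n\Delta}\qquad
\rl{Fin}{(0:\Gamma\Rightarrow_n0:\Delta)_{n\geq1}}{\Gamma\Rightarrow\Delta}
\]
Here $0:\Gamma$ stands for $\{0:\varphi\mid\varphi\in\Gamma\}$.
\end{enumerate}
\end{defn}

Since the two sides are sets, principal formulas and atoms may also occur in the
context, and so be kept in the premises. There is no Cut and no rule for logical
axioms. By inspection, every formula in a proof is a subformula of the
end-sequent or of a member of $T$.

\begin{thm}[Cut-free completeness]\label{thm:lab}
For every $\cT=(G,\kappa,L,T)$, a sequent $\Sigma$ is provable in $\cT^\ell$ if
and only if $\cT\vDash\Sigma$. The versions of {\rm W} and of the simultaneous
{\rm Cut} for $n$-sequents are admissible in $\cT^\ell$.
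\end{thm}
\begin{proof}
A \emph{countermodel} of $\Gamma\Rightarrow_n\Delta$ is an $L$-model with
carrier $n$ in which $T$ is true everywhere, all the members of $\Gamma$ are
true, and all the members of $\Delta$ are false. Here each label denotes itself.
We show that an $n$-sequent is provable if and only if it has no countermodel.

Axioms have no countermodels. For each rule between $n$-sequents, a countermodel
of the conclusion is a countermodel of some premise. For R$\Box$, let $c(i)$ be
a successor of $x_i$ at which $\varphi_i$ is false. For a frame rule, use the
fact that $L$-frames obey it. Hence provable $n$-sequents have no countermodels.

Conversely, take an unprovable $n$-sequent. For fixed $n$ there are finitely
many frame rules, so we can go cyclically through the Boolean rules, the modal
rules, T and the frame rules, $\omega$ times. At each step we apply the current
rule backwards to \emph{all} the available principal formulas and atoms, keeping
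them in the context, and we pass to an unprovable premise. A frame rule is
skipped if its set $A$ is not present. This gives an increasing sequence of
unprovable $n$-sequents. Let $\Gamma_\infty\Rightarrow_n\Delta_\infty$ be its
union.

Let $R$ be the set of atoms in $\Gamma_\infty$. If $A\subseteq R$ for a frame
rule, then the finite set $A$ is present at some stage, and some $B_i$ is added
afterwards. So $R$ obeys all the frame rules, and $(n,R)$ is an $L$-frame. Let
$p$ be true at $x$ when $x:p\in\Gamma_\infty$. No $x:p$ lies in both
$\Gamma_\infty$ and $\Delta_\infty$, for otherwise some stage would be an axiom.

Each member of the union is present at a finite stage and is treated in the
following cycle. Therefore:
\begin{itemize}
\item if $x:\neg\varphi$ lies on one side, then $x:\varphi$ lies on the other;
\item if $x:\bigwedge S\in\Gamma_\infty$ or $x:\bigvee S\in\Delta_\infty$, then
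$x:\varphi$ lies on the same side for all $\varphi\in S$;
\item if $x:\bigvee S\in\Gamma_\infty$ or $x:\bigwedge S\in\Delta_\infty$, then
$x:\varphi$ lies on the same side for some $\varphi\in S$;
\item if $x:\Box\varphi\in\Gamma_\infty$ and $xRy$, then
$y:\varphi\in\Gamma_\infty$;
\item if $x:\Box\varphi\in\Delta_\infty$, then $y:\varphi\in\Delta_\infty$ for
some $y$ with $xRy$.
\end{itemize}
By induction on formulas, all of $\Gamma_\infty$ is true and all of
$\Delta_\infty$ is false. By the rule T, the theory is true everywhere. We have
found a countermodel.

Now $\cT\vDash\Sigma$ fails exactly when $\Sigma$ fails at a point of a finite
$L$-model of $T$. After renaming the points, this says that some premise of Fin
has a countermodel. The first assertion follows. The second holds because a
countermodel of the conclusion of W or Cut is a countermodel of one of the
premises.
\end{proof}

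\begin{cor}
Every sequent provable in the calculus of \cite{DG2} has a cut-free proof in
$\cT^\ell$. For uncountable $\kappa$, the two calculi prove the same ordinary
sequents.
\end{cor}
\begin{proof}
Combine soundness with Theorems~\ref{thm:compl} and~\ref{thm:lab}.
\end{proof}

\section{Conclusions, open problems and further work}\label{sec:concl}

The calculus of \cite{DG2} is complete as soon as countable disjunctions are
available, and profiniteness of its Lindenbaum algebras is equivalent to a
purely set-theoretic condition on $G$ and $\kappa$. For $K$, $K4$ and $S4$, the
cut-free reformulation requested there cannot be obtained with local rules on
ordinary sequents. With labels it exists for every logic. We leave the following
questions open.

\begin{enumerate}
\item Like Takeuti's argument for the non-modal calculus, our proof that Cut is
admissible is semantic. Is there a syntactic reduction procedure for the
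simultaneous Cut in $\cT^\ell$?
\item Lemma~\ref{lem:tame} depends on the well-foundedness of derivations. Can
non-well-founded derivations with a natural condition on infinite branches, as
used in \cite{MPS} for a different semantics, give cut-free calculi without
labels for locally finite frames?
\item Theorem~\ref{thm:nogo} does not assume that the individual rules are
sound, whereas Theorem~\ref{thm:tower} does. Does a tower always exclude a
calculus of local rules deriving exactly the valid sequents?
\end{enumerate}

\end{document}
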